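\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\TotK}{\mathcal{K}}
\newcommand{\TotM}{\mathcal{M}}
\newcommand{\Wc}{W^{1,2}_{\mathrm{c}}(\Sigma)}
\newcommand{\grad}{\nabla_{\!g}}
\newcommand{\Hi}{\langle\mathsf{H}\mathrm{1}\rangle}
\newcommand{\Hii}{\langle\mathsf{H}\mathrm{2}\rangle}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\begin{document}

\noindent
{\LARGE\textbf{Quantum layers of finite total curvature}}
\begin{quote}
{\small
We give a short proof of the theorem of Carron, Exner and
Krej\v{c}i\v{r}\'{\i}k on the Dirichlet Laplacian in a layer of constant
width about a complete non-compact surface in~$\Real^3$ with integrable
Gauss curvature. Their four sufficient conditions for spectrum below the
transverse threshold are covered by a single argument, which compares an
upper and a lower bound on the area of geodesic balls.
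The argument uses none of the four conditions, so the conclusion holds
whenever the surface is not a plane.
}
\end{quote}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}
Bending a hard-wall quantum waveguide creates bound states~\cite{ES,GJ}.
For the layer
\begin{equation}\label{tube}
  \Omega:=\{z\in\Real^3 \ | \ \mathrm{dist}(z,\Sigma)<a\}
\end{equation}
about a complete non-compact surface~$\Sigma$, this effect was studied by
Duclos, Exner and Krej\v{c}i\v{r}\'{\i}k~\cite{DEK} when~$\Sigma$ has a pole,
and by Carron, Exner and Krej\v{c}i\v{r}\'{\i}k~\cite{CEK} for arbitrary
topology. The main theorem of~\cite{CEK} locates the bottom of the essential
spectrum and gives four conditions, each of which produces spectrum below it.
Later work treated convex surfaces~\cite{LL1,Lu,LR}, surfaces ruled outside a
compact set~\cite{LL2}, and thin layers over parabolic surfaces~\cite{LR}.
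For non-planar, asymptotically flat surfaces, integrability of the Gauss
curvature was conjectured to be enough; see~\cite[Conj.~1]{Lu}.

The reason for the many cases is the following. The energy of the lowest
transverse mode, measured from the threshold, is the total Gauss curvature.
When it is positive, it has to be compensated by a perturbation which couples
to the mean curvature, and a separate perturbation was designed for each
class of surfaces.

The aim of this paper is to prove the theorem of~\cite{CEK} without
distinguishing cases. We argue by contraposition. If there is no spectrum
below the threshold, then the mean curvature is a bounded functional
on~$W^{1,2}(\Sigma)$. Now positive Gauss curvature makes geodesic balls
smaller than Euclidean discs, while the divergence theorem bounds this loss
of area by the mean curvature tested against an explicit function.
When the centre of the ball is averaged along a ray and the radius grows,
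the test functions tend weakly to zero. Hence the total Gauss curvature is
not positive, and it follows at once that~$\Sigma$ is a plane.

Several ingredients are borrowed. The form of the trial function and the
transverse computation come from~\cite{DEK,CEK}, following an idea
of~\cite{GJ}. The upper bound on the area is a classical inequality going back
to Fiala~\cite{Fiala}. The lower bound is the monotonicity formula
(see, e.g.,~\cite{Simon}) written for geodesic balls.
The closest earlier argument is that of Lu~\cite[Sec.~4]{Lu}, who tests the
mean curvature against a component of the normal, under an isoperimetric
hypothesis and a hypothesis on conormals. What we add is the combination of the
two area bounds with the averaging, Lemma~\ref{lem.key} below.

\section{Statement of Results}
Throughout, $\Sigma\subset\Real^3$ is an embedded $C^2$ surface, connected,
orientable, complete and non-compact, with induced metric~$g$ and unit
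normal~$n$. Its principal curvatures~$k_\pm$ are the eigenvalues of~$-dn$.
We put $K:=k_+k_-$, $M:=\frac12(k_++k_-)$ and $\kappa_1:=\pi/(2a)$.
The standing hypotheses are those of~\cite{CEK}:
\begin{description}
\item[$\Hi$] \quad $K\in L^1(\Sigma)$;
\item[$\Hii$] \quad $k:=\max\{\|k_+\|_\infty,\|k_-\|_\infty\}<1/a$, and
the layer does not overlap, that is, $(x,u)\mapsto x+u\,n(x)$ is a
diffeomorphism of $\Sigma\times(-a,a)$ onto~$\Omega$.
\end{description}
We write $\TotK:=\int_\Sigma K\,d\Sigma$ and
$\TotM^2:=\int_\Sigma M^2\,d\Sigma$, and $-\Delta_D^\Omega$ is the Dirichlet
Laplacian in~$L^2(\Omega)$.

\begin{Theorem}\label{thm.main}
Assume $\Hi$ and $\Hii$.
\begin{itemize}
\item[\emph{(i)}] If $K$ and $M$ tend to zero at infinity, then
$\inf\sigma_\mathrm{ess}(-\Delta_D^\Omega)=\kappa_1^2$.
\item[\emph{(ii)}] Unless $\Sigma$ is a plane,
$\inf\sigma(-\Delta_D^\Omega)<\kappa_1^2$.
\end{itemize}
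In particular, for a non-planar surface as in~\emph{(i)} there is an
eigenvalue of finite multiplicity below the essential spectrum.
\end{Theorem}

This contains \cite[Thm.~1]{CEK}, where~(ii) is obtained under any one of the
additional conditions
\begin{itemize}
\item[(a)] $\TotK\le0$;
\item[(b)] $\grad M\in L^2_\mathrm{loc}(\Sigma)$ and $a$ is sufficiently small;
\item[(c)] $\grad M\in L^2(\Sigma)$ and $\TotM=+\infty$;
\item[(d)] some end of~$\Sigma$ is cylindrically symmetric and has positive
total Gauss curvature.
\end{itemize}
It also proves the conjecture recalled in the Introduction.

The proof in~\cite{CEK} uses three families of trial functions, Huber's
conformal compactification~\cite{Huber} and Donnelly's theorem on the
essential spectrum~\cite{Donnelly}. For~(d) it relies on the asymptotic analysis
of surfaces of revolution in~\cite[Sec.~6]{DEK}. The proof below uses one
family of trial functions and none of these three results. Apart from textbook
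facts, it quotes only the intrinsic area inequality~\eqref{Fiala}, which
involves neither the mean curvature nor the layer.

\section{Preliminaries}
The letter~$C$ stands for positive constants depending only on~$\Sigma$
and~$a$. Functions are real-valued and $t_+:=\max\{t,0\}$.
Let~$d_p$ be the geodesic distance from $p\in\Sigma$, and let $A(p,R)$ be the
area of the ball $B(p,R):=\{d_p<R\}$. By~$\Wc$ we mean the compactly supported
elements of $W^{1,2}(\Sigma)$, with the norm given by
$\|\eta\|_{1,2}^2:=\int_\Sigma(\eta^2+|\grad\eta|^2)\,d\Sigma$.

Being complete and non-compact, $\Sigma$ contains a ray, that is, a
distance-preserving map $\gamma:[0,\infty)\to\Sigma$. We fix one and put
$o:=\gamma(0)$. The triangle inequality gives
\begin{equation}\label{ray}
  |t-d_o|\le d_{\gamma(t)}\le t+d_o .
\end{equation}

\subsection{Area of Balls, Upper Bound}
On any smooth complete non-compact connected orientable Riemannian surface,
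\begin{equation}\label{Fiala}
  \frac12\int_\Sigma K\Big(1-\frac{d_p}{R}\Big)_+^2\,d\Sigma
  \ \le\ \pi-\frac{A(p,R)}{R^2}
  \qquad\text{for all } p\in\Sigma,\ R>0 .
\end{equation}
This is the integral over $r\in(0,R)$ of the inequality of Fiala, Hartman and
Shiohama--Tanaka~\cite{Fiala,Hartman,ST},
$$
  \mathrm{length}\,\partial B(p,r)\le 2\pi r-\int_\Sigma K\,(r-d_p)_+\,d\Sigma
  \qquad\text{for a.e. } r>0 .
$$
The form~\eqref{Fiala} is familiar from the theory of stable minimal
surfaces~\cite{Pogorelov,CM}. It is the last inequality
of~\cite[Lemma~2.3]{BC} with $\xi(r)=1-r/R$.

The inequality holds on our $C^2$ surface too. Indeed, approximate its embedding
by smooth immersions in the strong $C^2$ topology~\cite[Chap.~2]{Hirsch}, so
that the induced metrics satisfy $(1-\frac1m)g\le g_m\le(1+\frac1m)g$ and are
therefore complete. Distances, area elements and Gauss curvatures converge
locally uniformly, and~\eqref{Fiala} passes to the limit, with Fatou's lemma
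for the area.

By~\eqref{Fiala} and~$\Hi$ we have $A(p,R)\le CR^2$ for all~$p$ and~$R$.
Hence
\begin{equation}\label{dyadic}
  \int_{\{R\le d_p\le2R\}}d_p^{-2}\,d\Sigma\le C
  \qquad\text{and}\qquad
  \int_{B(p,R)}d_p^{-3/2}\,d\Sigma\le C\sqrt R ,
\end{equation}
the latter by summation over dyadic annuli. For $j=1,2,\dots$, the Lipschitz
function
$$
  \varphi_j:=\min\big\{1,\,(2-j^{-1}\log_2 d_o)_+\big\}
$$
equals~$1$ on $B(o,2^j)$ and~$0$ outside $B(o,4^j)$. On the~$j$ dyadic annuli
in between, $|\grad\varphi_j|\le C/(j\,d_o)$, so that
\begin{equation}\label{cutoff}
  \int_\Sigma|\grad\varphi_j|^2\,d\Sigma\le C/j .
\end{equation}

\subsection{Area of Balls, Lower Bound}
\begin{Lemma}\label{lem.mono}
For $p\in\Sigma$ and $R>0$, the function
$$
  \eta_{p,R}(x):=\big((p-x)\cdot n(x)\big)\,\big(d_p(x)^{-2}-R^{-2}\big)_+ ,
  \qquad x\ne p,
$$
satisfies $|\eta_{p,R}|\le C/(1+d_p)$ and $|\grad\eta_{p,R}|\le C/d_p$ almost
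everywhere, and
\begin{equation}\label{mono}
  \pi-\frac{A(p,R)}{R^2}\ \le\ \int_\Sigma M\,\eta_{p,R}\,d\Sigma .
\end{equation}
\end{Lemma}
\begin{proof}
Let $w(x):=(p-x)\cdot n(x)$. Since $|p-x|\le d_p(x)$ and $dw=(p-x)\cdot dn$,
we have $|w|\le d_p$ and $|\grad w|\le k\,d_p$. Integration along a shortest
path from~$p$ gives also $|w|\le\frac12k\,d_p^2$. Thus
$|\eta_{p,R}|\le\min\{k/2,1/d_p\}$ and $|\grad\eta_{p,R}|\le2k/d_p$.

The tangential part $Y:=x-p+w\,n$ of $x-p$ is a $C^1$ vector field with
$|Y|\le d_p$ and $\mathrm{div}_g Y=2-2Mw$. For $0<\delta<R$, put
$f:=(\max\{d_p,\delta\}^{-2}-R^{-2})_+$. By the divergence theorem,
$$
  \int_\Sigma f\,(1-Mw)\,d\Sigma
  =-\frac12\int_\Sigma\grad f\cdot Y\,d\Sigma
  \le\int_{\{\delta\le d_p<R\}}d_p^{-2}\,d\Sigma ,
$$
whereas
$$
  \int_\Sigma f\,d\Sigma
  =\frac{A(p,\delta)}{\delta^2}-\frac{A(p,R)}{R^2}
  +\int_{\{\delta\le d_p<R\}}d_p^{-2}\,d\Sigma .
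$$
Subtract and let $\delta\to0$. Then $A(p,\delta)/\delta^2\to\pi$ and
$fw\to\eta_{p,R}$ boundedly, which gives~\eqref{mono}.
\end{proof}

\subsection{The Quadratic Form}
In the coordinates $(x,u)$, the Euclidean metric of~$\Omega$ is $g_u+du^2$,
where $(1-ak)^2g\le g_u\le(1+ak)^2g$. The volume element is $J\,d\Sigma\,du$
with
$$
  J:=(1-k_+u)(1-k_-u)=1-2Mu+Ku^2 .
$$
For $\psi\in W_0^{1,2}(\Omega)$ put $Q[\psi]:=\|\nabla\psi\|^2$ and
$Q_1[\psi]:=Q[\psi]-\kappa_1^2\|\psi\|^2$, the norms being those
of~$L^2(\Omega)$. The lowest transverse mode is
$\chi_1(u):=a^{-1/2}\cos\kappa_1u$.

\begin{Lemma}\label{lem.trial}
For every $\eta\in\Wc$,
$$
  \lim_{j\to\infty}Q_1[(\varphi_j+u\eta)\chi_1]
  \ \le\ \TotK-2\int_\Sigma M\eta\,d\Sigma+C\,\|\eta\|_{1,2}^2 .
$$
\end{Lemma}
\begin{proof}
The trial function has finite energy, is supported over a compact part
of~$\Sigma$ and vanishes at $u=\pm a$, so it lies in $W_0^{1,2}(\Omega)$.
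If $v(\pm a)=0$, an integration by parts gives
$$
  \int_{-a}^a(\chi_1'v'-\kappa_1^2\chi_1v)\,J\,du
  =2\int_{-a}^a(M-Ku)\,\chi_1'\,v\,du .
$$
This equals~$K$ for $v=\chi_1$ and~$-M$ for $v=u\chi_1$, because
$(\chi_1^2)'$ is odd and $\int_{-a}^a u\,(\chi_1^2)'\,du=-1$.
For large~$j$ we have $\varphi_j=1$ near the support of~$\eta$, so the mixed
term contains no derivatives along~$\Sigma$, and
$$
  Q_1[(\varphi_j+u\eta)\chi_1]
  =\|\chi_1\nabla\varphi_j\|^2+\int_\Sigma K\varphi_j^2\,d\Sigma
  -2\int_\Sigma M\eta\,d\Sigma+Q_1[u\eta\chi_1] .
$$
The first term tends to zero by~\eqref{cutoff}, the second tends to~$\TotK$ by
dominated convergence, and the last is at most $C\|\eta\|_{1,2}^2$.
\end{proof}

\section{Essential Spectrum}
Here we prove part~(i) of Theorem~\ref{thm.main}. By the spectral theorem,
$\inf\sigma_\mathrm{ess}(-\Delta_D^\Omega)$ is the infimum of
$\liminf_j Q[\psi_j]$ over all sequences in $W_0^{1,2}(\Omega)$ which are
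normalised and weakly null in~$L^2(\Omega)$. The lower bound uses the transverse
estimate of~\cite{DEK,CEK}, and the upper bound follows the idea
of~\cite[Rem.~2.1]{Lu}.

\subsection{Lower Bound}
Let $0<\epsilon<1/a$. As $k_+^2+k_-^2=4M^2-2K$ tends to zero at infinity, we
have $(1-a\epsilon)^2\le J\le(1+a\epsilon)^2$ outside the
part~$\Omega_\epsilon$ of the layer lying over some compact subset of~$\Sigma$.
The one-dimensional Poincar\'e inequality in~$u$ yields
$$
  Q[\psi]\ge\Big(\frac{1-a\epsilon}{1+a\epsilon}\Big)^2\kappa_1^2\,
  \Big(\|\psi\|^2-\|\psi\|_{L^2(\Omega_\epsilon)}^2\Big).
$$
A weakly null sequence with $Q[\psi_j]$ bounded, extended by zero to~$\Real^3$,
tends to zero in $L^2(\Omega_\epsilon)$ by Rellich's theorem. Letting
$j\to\infty$ and then $\epsilon\to0$, we get
$\inf\sigma_\mathrm{ess}(-\Delta_D^\Omega)\ge\kappa_1^2$.
\hfill\qed

\subsection{Upper Bound}
Lemma~\ref{lem.mono} with $R=1$ gives $\pi\le C\,A(p,1)$ for all~$p$.
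The balls $B(\gamma(2m),1)$, $m\in\mathbb{N}$, are disjoint, so~$\Sigma$ has
infinite area and $\|\varphi_j\chi_1\|\to\infty$. The normalised functions
$\psi_j:=\varphi_j\chi_1/\|\varphi_j\chi_1\|$ therefore tend to zero uniformly,
hence weakly. By Lemma~\ref{lem.trial} with $\eta=0$, the numbers
$Q_1[\varphi_j\chi_1]$ are bounded above. Thus
$\limsup_j Q[\psi_j]\le\kappa_1^2$.
\hfill\qed

\section{Geometrically Induced Spectrum}
Part~(ii) of Theorem~\ref{thm.main} rests on the following consequence of the
two area bounds. The curvatures are no longer assumed to vanish at infinity.

\begin{Lemma}\label{lem.key}
If the functional $\eta\mapsto\int_\Sigma M\eta\,d\Sigma$ is bounded on~$\Wc$,
then $\TotK\le0$.
\end{Lemma}
\begin{proof}
We average the functions of Lemma~\ref{lem.mono} along the ray:
$$
  \eta_R:=\frac1R\int_0^R\eta_{\gamma(t),R}\,dt .
$$
Combining~\eqref{Fiala} with~\eqref{mono} and putting $t=sR$, we find
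\begin{equation}\label{average}
  \int_\Sigma M\eta_R\,d\Sigma
  \ \ge\ \frac12\int_\Sigma K\int_0^1
  \Big(1-\frac{d_{\gamma(sR)}}{R}\Big)_+^2\,ds\,d\Sigma
  \ \xrightarrow[R\to\infty]{}\ \frac{\TotK}{6} .
\end{equation}
The limit follows from~$\Hi$ and dominated convergence, since
$d_{\gamma(sR)}/R\to s$ pointwise by~\eqref{ray}. It is therefore enough to
show that $\eta_R\in\Wc$ and that $\eta_R\to0$ weakly in $W^{1,2}(\Sigma)$.

Each $\eta_{p,R}$ is bounded, locally Lipschitz away from~$p$, and has an
integrable gradient, so it belongs to $W^{1,1}(\Sigma)$. By Fubini's theorem we
may differentiate~$\eta_R$ weakly under the integral sign.
Let~$\mathbf{1}_t$ be the indicator function of $B(\gamma(t),R)$.
Lemma~\ref{lem.mono} and the Schwarz inequality give
\begin{align*}
  \eta_R^2+|\grad\eta_R|^2
  &\le\frac{C}{R^2}\Big(\int_0^R\mathbf{1}_t\,d_{\gamma(t)}^{-1}\,dt\Big)^2\\
  &\le\frac{C}{R^2}\int_0^R d_{\gamma(t)}^{-1/2}\,dt\
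   \int_0^R\mathbf{1}_t\,d_{\gamma(t)}^{-3/2}\,dt .
\end{align*}
By~\eqref{ray}, the first integral in the last line is at most
$\int_0^R|t-d_o|^{-1/2}dt\le4\sqrt R$. By~\eqref{dyadic}, the second has
integral at most $CR^{3/2}$ over~$\Sigma$. Hence $\|\eta_R\|_{1,2}\le C$ for
all~$R$. Moreover, $\eta_R$ vanishes outside $B(o,2R)$, and
$$
  |\eta_R|\le\frac CR\int_0^R\frac{dt}{1+|t-d_o|}\le\frac{C\log(1+R)}{R} .
$$
Thus~$\eta_R$ is bounded in $W^{1,2}(\Sigma)$ and tends to zero uniformly, so
it tends to zero weakly. The left-hand side of~\eqref{average} then tends to
zero, and $\TotK\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}\,(ii)]
Suppose that $\inf\sigma(-\Delta_D^\Omega)\ge\kappa_1^2$, that is, $Q_1\ge0$.
By Lemma~\ref{lem.trial},
$$
  0\le\TotK-2\tau\int_\Sigma M\eta\,d\Sigma+C\tau^2\|\eta\|_{1,2}^2
  \qquad\text{for all }\tau\in\Real,\ \eta\in\Wc .
$$
Hence $\TotK\ge0$ and
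\begin{equation}\label{discriminant}
  \Big(\int_\Sigma M\eta\,d\Sigma\Big)^2\le C\,\TotK\,\|\eta\|_{1,2}^2 .
\end{equation}
Lemma~\ref{lem.key} now gives $\TotK=0$, and then~\eqref{discriminant} gives
$M=0$. The continuous function $K=-k_\pm^2$ has integral zero, so $k_\pm=0$.
The normal is therefore constant, and the complete connected surface~$\Sigma$
is a plane.
\end{proof}

\section{Concluding Remarks}
The mean curvature was never differentiated and no sign was imposed on it.
This is why the hypotheses on~$\grad M$ in~(b) and~(c), the symmetry in~(d) and
the convexity in~\cite{LL1,Lu,LR} could all be dropped.

Lemma~\ref{lem.key} applies in particular when $M\in L^2(\Sigma)$. For the
surfaces considered here it thus gives the implication
$\TotK>0\Rightarrow\TotM=+\infty$ conjectured in~\cite[Sec.~6]{CEK}, which can
also be deduced from White's theorem~\cite{White}. That implication alone does
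not remove the condition on~$\grad M$ from~(c). Non-negativity of~$Q_1$
controls~$M$, through~\eqref{discriminant}, in the dual of $W^{1,2}(\Sigma)$
rather than in~$L^2(\Sigma)$, and it is the averaging along a ray that makes
this weaker control sufficient.

\end{document}
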